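# Ozawa's equation in every degree, and the non-existence of certificates for reduced cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when Ozawa's sum-of-squares equation is solvable in degree $n$, for every group of type $FP_n(\mathbb Q)$. In odd degrees it characterizes the vanishing of all unitary cohomology. In even degrees it characterizes definiteness of the cup product, which is strictly weaker. We also show that for $n\ge3$ reducedness of unitary cohomology has no finite algebraic criterion: it is $\Sigma^0_3$-complete for groups given by finite classifying spaces.

## 1. Introduction

Let $n\ge1$ and let $\Gamma$ be of type $FP_n(\mathbb Q)$. Fix a free resolution $P_\bullet\to\mathbb Q$ by left $\mathbb Q\Gamma$-modules, starting with the usual augmentation of $P_0=\mathbb Q\Gamma$. For $j\le n$, take $P_j$ to consist of rows of finite length $k_j$, with boundary $p\mapsto pD_{j-1}$. Put
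$$D=D_{n-1},\qquad L=D^*D .$$
Write $\mathrm{SOS}$ for the finite sums $\sum x_i^*x_i$ of matrices over $\mathbb Q\Gamma$. The $x_i$ may be square or rectangular, by [BN, Lemma 14].

A *representation* is an orthogonal representation on a real Hilbert space. By realification and complexification, vanishing, reducedness and positivity in all such representations are equivalent to the same properties in all unitary representations. Consider three conditions.

* $(\mathrm{Van}_n)$: $H^n(\Gamma,V)=0$ for every representation $V$.
* $(\mathrm{Oz}_n)$: $L^2-\epsilon L\in \mathrm{SOS}$ for some rational $\epsilon>0$.
* $(\mathrm{Red}_n)$: $H^n(\Gamma,V)$ is reduced (Hausdorff) for every $V$. That is, $D$ always has closed range.

### Previous results

Ozawa [Oz] proved that $(\mathrm{Oz}_1)$ characterizes property (T). So the three conditions agree for $n=1$.

Bader and Nowak [BN] work under a hypothesis implying $FP_{n+1}(\mathbb Q)$. They proved that $(\mathrm{Van}_n)$ and $(\mathrm{Red}_{n+1})$ hold together if and only if $\Delta_n-\epsilon\in\mathrm{SOS}$ for some $\epsilon>0$, where $\Delta_n=DD^*+D_n^*D_n$. They left open whether reducedness alone has a checkable "if and only if" criterion.

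Bader and Sauer [BS1, BS2] used ultrapowers to show that the reducedness clause is automatic in the setting of higher property (T). They also gave a sum-of-squares criterion for their property $(T_n)$.

López Neumann and Nowak [LN] proved $(\mathrm{Van}_n)\Leftrightarrow(\mathrm{Oz}_n)$ for groups of type $F$ with $2n>\operatorname{cd}_{\mathbb Q}\Gamma$, and gave a version under more general technical hypotheses. Their result shows that the particular equation $(\mathrm{Oz}_n)$ does not characterize $(\mathrm{Red}_n)$.

### New results

For $z\in H^n(\Gamma,V)$, let $q(z)\in H^{2n}(\Gamma,\mathbb R)$ be the cup square of $z$ with respect to the inner product of $V$. We will see that it depends only on the image of $z$ in the reduced cohomology $\bar H^n(\Gamma,V)$.

**Theorem A.** *Let $\Gamma$ be of type $FP_n(\mathbb Q)$.*

1. *$(\mathrm{Van}_n)$ holds if and only if there are a finite matrix $E$ over $\mathbb Q\Gamma$ and a rational $\epsilon>0$ with $ED=0$ and $DD^*+E^*E-\epsilon\in\mathrm{SOS}$.*
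2. *The following are equivalent:*
   * *(a) $(\mathrm{Oz}_n)$;*
   * *(b) $q(z)\ne0$ for every $V$ and every nonzero $z\in\bar H^n(\Gamma,V)$;*
   * *(c) there is a single class $c\in H_{2n}(\Gamma,\mathbb Q)$ with $q(z)(c)>0$ for every $V$ and every nonzero $z\in\bar H^n(\Gamma,V)$.*
3. *If $n$ is odd, or if $H_{2n}(\Gamma,\mathbb Q)=0$, then $(\mathrm{Van}_n)\Leftrightarrow(\mathrm{Oz}_n)$.*
4. *For every even $n$ and all large $g$, the group $\mathrm{Sp}_{2g}(\mathbb Z)$ satisfies $(\mathrm{Oz}_n)$ but not $(\mathrm{Van}_n)$.*

Part 1 is the Bader–Nowak criterion with no reducedness clause and no finiteness assumption in degree $n+1$. It follows readily from the ultraproduct method of [BS1]. The main new content is in parts 2–4. They contain the equivalence of [LN] quoted above, remove its dimension restriction in all odd degrees, and give the exact answer in even degrees.

The next theorem settles the problem left open in [BN] in every degree $n\geq3$. Let $W_e\subseteq\mathbb N$ be the $e$-th computably enumerable set.

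**Theorem B.** *Fix $n\ge3$. There is a computable sequence of finite connected aspherical simplicial complexes $X_e$ such that $\pi_1X_e$ satisfies $(\mathrm{Red}_n)$ if and only if $W_e$ is cofinite. Consequently $(\mathrm{Red}_n)$ is $\Sigma^0_3$-complete for groups given by finite classifying complexes.*

A solution of a finite system of matrix equations over $\mathbb Q\Gamma$ can be found by exhaustive search whenever one exists. So Theorem B rules out every criterion for $(\mathrm{Red}_n)$ of the form "one of a computable list of such systems is solvable". Whether such a criterion exists for $n=2$ is not decided here.

Theorem B is deduced from a realization theorem.

**Theorem C.** *Fix $n\ge3$, a finitely presented group $Q$, and a matrix size. There is an algorithm which, given a matrix $x$ of that size over $\mathbb ZQ$, produces a finite classifying complex of a group $\Gamma_x$ with the following property: $\Gamma_x$ satisfies $(\mathrm{Red}_n)$ if and only if $x$ has closed range in every representation of $Q$.*

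## 2. Proof of Theorem A

We use the following Positivstellensatz [BN, Propositions 9 and 12, Corollary 13].

**(P)** If $Y=Y^*\in M_k(\mathbb Q\Gamma)$ is positive in every representation, then $Y+\eta\in\mathrm{SOS}$ for every rational $\eta>0$.

Put $k=k_n$. By exactness of $P_\bullet$, a vector $z\in V^k$ is a cocycle if and only if $ez=0$ for every row $e$ with $eD=0$. Call a cocycle *harmonic* if also $D^*z=0$. Each reduced class has a unique harmonic representative.

**Lemma 1.** *Let $Y=Y^*\in M_k(\mathbb Q\Gamma)$ satisfy $\langle z,Yz\rangle>0$ for every nonzero harmonic cocycle $z$ in every representation. Then there are an integer $t\geq1$ and a finite matrix $E$ with $ED=0$ such that*
$$Y+t(DD^*+E^*E)-1/t\in\mathrm{SOS}.$$

*Proof.* The group $\Gamma$ is finitely generated, so we can enumerate the rows $e_1,e_2,\dots$ with $e_iD=0$. Let $E_t$ have rows $e_1,\dots,e_t$. If the conclusion fails, (P) gives representations $V_t$ and unit vectors $v_t\in V_t^k$ with
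$$\langle v_t,Yv_t\rangle+t\|D^*v_t\|^2+t\|E_tv_t\|^2<2/t .$$
The norm of $Y$ is bounded independently of the representation. So in an ultraproduct of the $V_t$, the vector $v=(v_t)$ is a harmonic unit cocycle with $\langle v,Yv\rangle\le0$. This is a contradiction. ∎

Let $\mathcal N=\{X\in M_k(\mathbb Q\Gamma):D^*XD=0\}$. The key observation is that $\mathcal N$ computes cup squares. A similar zigzag appears in [LN, §3].

**Lemma 2.** *For every $c\in H_{2n}(\Gamma,\mathbb Q)$ there is $X\in\mathcal N$, and for every $X\in\mathcal N$ there is $c\in H_{2n}(\Gamma,\mathbb Q)$, such that*
$$q(z)(c)=\langle z,Xz\rangle$$
*for all cocycles $z$ in all representations.*

*Proof.* With the diagonal action, $P_\bullet\otimes_{\mathbb Q}P_\bullet$ is a free resolution of $\mathbb Q$. So the double complex of coinvariants $T_{i,j}=(P_i\otimes P_j)_\Gamma$, with differentials $\partial',\partial''$, computes $H_*(\Gamma,\mathbb Q)$. Up to a sign depending only on $n$, the class $q(z)$ is represented by the cochain equal to $p\otimes p'\mapsto\langle pz,p'z\rangle$ on $T_{n,n}$ and to zero in the other bidegrees.

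For $i,j\le n$, identify $T_{i,j}$ with $M_{k_i\times k_j}(\mathbb Q\Gamma)$ by $p\otimes p'\mapsto p^*p'$. On $T_{n,n}$ the cochain becomes $X\mapsto\langle z,Xz\rangle$, and $\partial'\partial''X=\pm D^*XD$. It therefore suffices to show that $\mathcal N$ is the set of $(n,n)$-components of $2n$-cycles.

If $c$ is a cycle, then $\partial'c_{n,n}=\pm\partial''c_{n-1,n+1}$, so $c_{n,n}\in\mathcal N$.

Conversely, let $c_{n,n}\in\mathcal N$. The rows and columns of $T$ are exact in positive degrees, because each $P_i$ is free. Since $\partial'c_{n,n}$ is a $\partial''$-cycle, we can choose $c_{n-1,n+1}$ whose $\partial''$-boundary cancels it. Then $\partial'c_{n-1,n+1}$ is again a $\partial''$-cycle, and we continue up to $c_{0,2n}$. The symmetric procedure gives $c_{n+1,n-1},\dots,c_{2n,0}$. The sum of these components is a cycle. ∎

We have $H^{2n}(\Gamma,\mathbb R)=\operatorname{Hom}_{\mathbb Q}(H_{2n}(\Gamma,\mathbb Q),\mathbb R)$, and $\langle z,Xz\rangle$ is continuous in $z$. Hence $q$ descends to reduced cohomology.

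**Part 1.** If all $\bar H^n(\Gamma,V)$ vanish, Lemma 1 with $Y=0$ gives the required identity.

Conversely, the identity makes $DD^*+E^*E$ invertible in every representation. Write a cocycle as $z=DD^*u+E^*Eu$. Applying $E$ gives $EE^*Eu=0$, hence $E^*Eu=0$. So $z$ is a coboundary.

If $P_{n+1}$ is also finitely generated, then $E=E'D_n$ for some $E'$. Thus $(\mathrm{Van}_n)$ makes $\Delta_n$ uniformly positive. This recovers the theorem of [BN] and shows that $(\mathrm{Van}_n)$ implies $(\mathrm{Red}_{n+1})$.

**Part 2.** (a)⇒(c). Let $L^2-\epsilon L=\sum x_i^*x_i$. As in [LN, §3], each $x_i$ has the form $y_iD$. Indeed, for $n\ge2$ we have $\sum(x_iD_{n-2})^*(x_iD_{n-2})=0$. Taking the canonical trace gives $x_iD_{n-2}=0$, and exactness applies. For $n=1$, use the augmentation in place of $D_{n-2}$.

It follows that $X=\epsilon+\sum y_i^*y_i-DD^*$ lies in $\mathcal N$. For harmonic $z$ we have $\langle z,Xz\rangle\ge\epsilon\|z\|^2$. Lemma 2 gives (c).

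(c)⇒(b) is clear.

(b)⇒(a). Let $\mathcal S\subset\mathbb R^{\mathcal N}$ be the set of functions $X\mapsto\langle z,Xz\rangle$, where $z$ ranges over harmonic unit cocycles in all representations. It is convex, by taking direct sums. It is bounded in each coordinate, and it is closed in the product topology by taking ultraproducts. So it is compact. By (b) and Lemma 2, it does not contain $0$.

The Hahn–Banach theorem gives a finite real combination of coordinates that is at least $1$ on $\mathcal S$. Approximate the coefficients by rationals and symmetrize. This gives $X=X^*\in\mathcal N$ that is strictly positive on nonzero harmonic cocycles. (If $\mathcal S$ is empty, take $X=0$.) By Lemma 1,
$$X+t(DD^*+E^*E)-1/t\in\mathrm{SOS}.$$
Multiplying by $D^*$ on the left and $D$ on the right gives $tL^2-L/t\in\mathrm{SOS}$.

**Part 3.** Under either hypothesis $q$ is identically zero; for odd $n$ this is graded commutativity. So (b) says that all $\bar H^n(\Gamma,V)$ vanish. By the proof of part 1, this is equivalent to $(\mathrm{Van}_n)$.

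**Part 4.** The arithmetic group $\Gamma=\mathrm{Sp}_{2g}(\mathbb Z)$ is of type $FP_\infty$. For $g>n$ we have $H^n(\Gamma,V)=0$ whenever $V^\Gamma=0$ [BS1, Theorem A]. So in general $H^n(\Gamma,V)=H^n(\Gamma,\mathbb R)\otimes V^\Gamma$.

For large $g$, the ring $H^*(\Gamma,\mathbb R)$ agrees in degrees $\le2n$ with the polynomial ring $\mathbb R[x_2,x_6,x_{10},\dots]$, where $\deg x_i=i$ [Bo]. Hence $H^n(\Gamma,\mathbb R)\ne0$ for even $n$. A nonzero class has the form $z=\sum\omega_i\otimes v_i$, a finite sum with the $v_i$ orthonormal. Then $q(z)=\sum\omega_i^2$, which is nonzero in a real polynomial ring. So (b) holds. ∎

## 3. Three constructions

In §§3–5, groups whose cohomology is considered are of type $F$, each with a fixed finite classifying complex $X_G$. The cochains $C^j(G,V)$ form Hilbert spaces, with cocycles $Z^j$ and coboundaries $B^j$. The quotient topology on cohomology is invariant under bounded chain homotopy equivalence, so it does not depend on $X_G$. When $H^j(G,V)$ is reduced, we give it the quotient Hilbert norm.

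Call $G$ **tame** if it is a Kazhdan group of type $F$ satisfying $(\mathrm{Red}_j)$ for all $j$. Kazhdan groups of type $F$ satisfy $(\mathrm{Van}_1)$, hence $(\mathrm{Red}_2)$. So a Kazhdan group with a finite 2-dimensional classifying complex is tame, and has cohomology only in degrees $0$ and $2$.

Call a homomorphism $\pi:C\to G$ **$m$-closed** if $\pi^*:H^m(G,U)\to H^m(C,U)$ has closed image for every representation $U$ of $G$. If $\phi$ is the induced cochain map, this means that $\phi Z^m(G,U)+B^m(C,U)$ is closed.

We use two facts repeatedly. These closedness conditions pass to direct summands of representations. Also, every representation of a subgroup is a summand of the restriction of its induced representation.

**Lemma 3 (products).** *Let $K$ be tame and let $V$ be a representation of $H\times K$. Then, topologically,*
$$H^j(H\times K,V)\cong\bigoplus_{a+b=j}H^a(H,H^b(K,V)).$$
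*If $H$ is also tame, then $H\times K$ is tame, and for $m\in\{2,3\}$ the two projections induce an isomorphism*
$$H^m(H,V^K)\oplus H^m(K,V^H)\cong H^m(H\times K,V).$$

*Proof.* The differentials of $C^*(K,V)$ have closed range. So the Hodge decomposition gives a bounded $H$-equivariant homotopy equivalence between $C^*(K,V)$ and its harmonic subcomplex, which has zero differential. Apply this inside the double complex $C^*(H,C^*(K,V))$ to get the first formula.

If both groups are tame, the terms with $a=1$ or $b=1$ vanish. For $m\le3$ only the bidegrees $(m,0)$ and $(0,m)$ remain. These are represented by cochains pulled back from the factors. ∎

**Lemma 4 (HNN extensions).** *Let $\Omega$ and $C$ be tame, and let $\alpha_i,\beta_i:C\to\Omega$ be finitely many injections. Put*
$$\Gamma=\langle\Omega,t_i\mid t_i\alpha_i(c)t_i^{-1}=\beta_i(c)\ \ (c\in C)\rangle .$$
*Then $H^{m+1}(\Gamma,V)$ is reduced if and only if the Mayer–Vietoris map*
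$$\delta^m:H^m(\Omega,V)\to\bigoplus_iH^m(C,\beta_i^*V),\qquad z\mapsto(\beta_i^*z-t_i\alpha_i^*z)_i$$
*has closed range.*

*Proof.* The usual graph of spaces is a finite classifying complex for $\Gamma$. Its cochains in degree $j$ are $C^j(\Omega)\oplus\bigoplus_iC^{j-1}(C)$, with $d(b,c)=(db,\phi b-dc)$, where $\phi$ induces $\delta$. Put $S=\phi Z^m(\Omega)+\bigoplus_iB^m(C)$. This space is closed exactly when $\delta^m$ has closed range.

The coboundaries of $\Gamma$ in degree $m+1$ with first coordinate zero form $0\oplus S$. This gives one implication.

Conversely, let $S$ be closed and let $d(b_l,c_l)$ converge. Write $b_l=z_l+b_l'$ with $z_l\in Z^m(\Omega)$ and $b'_l\perp Z^m(\Omega)$. Since $\Omega$ is tame, $b'_l$ converges to some $b'$. Then $\phi z_l-dc_l$ converges to some $\phi z-dc\in S$. So the limit is $d(b'+z,c)$. ∎

We need the following results from the literature.

**(R)** [OW, Theorem 1.1 and §3; Ol]. For every finitely presented $Q$ there is an exact sequence $1\to N\to H\to Q\to1$ in which $N$ is a nontrivial Kazhdan group and $H$ is torsion-free hyperbolic with a finite aspherical presentation.

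**(D)** [DGO, Theorems 2.24 and 2.27; Su; PS, Corollary 4.3]. A torsion-free non-elementary hyperbolic group $K$ contains a hyperbolically embedded free subgroup $F$ of any given finite rank. There is a finite set $S\subset F\setminus\{1\}$ such that the following holds for every $N\lhd F$ missing $S$. The group $F/N$ embeds in $K/\langle\langle N\rangle\rangle$, and the double mapping cylinder of $X_K\leftarrow X_F\to X_{F/N}$ is aspherical.

**Lemma 5 (Kazhdan envelopes).** *Every surjection $\pi:H'\to H$ of groups of type $F$ extends to a surjection $\hat\pi:\hat H'\to\hat H$ of Kazhdan groups of type $F$ containing them, such that:*

1. *$X_{\hat H}$ is obtained from $X_H$ by adding cells of dimension $\le2$. Restriction $H^j(\hat H,V)\to H^j(H,V)$ is onto for $j=2$, and is a topological isomorphism for $j\ge3$. The same holds for $H'$.*
2. *For $m\ge2$, $\hat\pi$ is $m$-closed if and only if $\pi$ is.*

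*Proof.* Let $K$ be the hyperbolic Kazhdan group given by (R) for $Q=1$. Suppose $H'$ is generated by $r$ elements. Apply (D) with $F=F(a,b,x_1,\dots,x_r)$.

By the standard fact that retractions $F\to F(a,b)$ discriminate $F$, there is a retraction $\sigma$ killing no element of $S$. Let $F_r$ be generated by the elements $x_i\sigma(x_i)^{-1}$. Then $F=F_r*F(a,b)$, and the normal closure of $F_r$ in $F$ misses $S$.

Choose a surjection $F_r\to H'$, and compose it with $\pi$ to get $F_r\to H$. Then (D) applies to the quotients $H'*F(a,b)$ and $H*F(a,b)$ of $F$. The common wedge summand $X_{F(a,b)}$ does not affect the homotopy pushouts. So the double mapping cylinders of
$$X_K\leftarrow X_{F_r}\to X_{H'}\qquad\text{and}\qquad X_K\leftarrow X_{F_r}\to X_H$$
are aspherical. Here $X_{F_r}$ is a rose, and its map to $X_H$ is chosen to factor through $X_{H'}$. The fundamental groups $\hat H'$ and $\hat H$ are quotients of $K$, hence Kazhdan, and they contain $H'$ and $H$. The natural map $X_{\hat H'}\to X_{\hat H}$ is the identity on the added cells.

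Restriction of cochains $\rho:C^j(\hat H)\to C^j(H)$ is onto, and is bijective for $j\ge3$. So for $m\ge2$ we have $Z^m(\hat H)=\rho^{-1}Z^m(H)$ and $\rho B^m(\hat H)=B^m(H)$. The same holds for $H'$. This proves (1).

The cochain map $\hat\phi$ of $\hat\pi$ identifies the kernels of the two restriction maps. Hence
$$\hat\phi Z^m(\hat H)+B^m(\hat H')=\rho^{-1}\bigl(\phi Z^m(H)+B^m(H')\bigr).$$
Restricting and inducing representations along $H\le\hat H$ now gives (2). ∎

## 4. Killing cohomology with diagonals

For $\emptyset\ne I\subseteq\{1,2,3\}$, let $\iota_I:C\to C^3$ put $c$ in the coordinates belonging to $I$ and $1$ in the others. Define
$$A(C)=\langle C^3,\ t_I\mid t_I\iota_1(c)t_I^{-1}=\iota_I(c)\ \ (c\in C)\rangle .$$
There are seven stable letters, including $t_1$, which centralizes $\iota_1(C)$. The construction is functorial in $C$. It is a variant of the mitosis construction of [BDH], adapted to Hilbert norms.

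**Lemma 6.** *Let $C$ be tame, and let $\delta^m$ be the Mayer–Vietoris map of $A(C)$ with coefficients in $V$.*

1. *For $m\in\{2,3\}$, the map $\delta^m$ is bounded below.*
2. *Let $\pi:C\to G$ be a 2-closed surjection onto a tame group, and let $V$ be a representation of $A(G)$. Then*
$$\mathcal R(V)=\operatorname{im}\delta^2+\bigoplus_I\pi^*H^2(G,\iota_I^*V)$$
*is closed in $\bigoplus_IH^2(C,\iota_I^*V)$.*

*Proof.* In case (1), put $\Phi(U)=H^m(C,U)$ for representations $U$ of $C$. In case (2), put $m=2$ and $\Phi(U)=H^2(C,U)/\pi^*H^2(G,U)$ for representations $U$ of $G$. In both cases $\Phi$ is a functor to Hilbert spaces that preserves orthogonal sums and sends isometric intertwiners to isometries.

Let $V_i$ be the space of vectors fixed by the two factors of $C^3$ other than the $i$-th. By Lemma 3, $H^m(C^3,V)\cong\bigoplus_iH^m(C,V_i)$. The map $\iota_I^*$ kills the $i$-th summand if $i\notin I$. If $i\in I$, it is induced on that summand by the inclusion $V_i\subseteq\iota_I^*V$. So $\delta^m$ induces
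$$\bar\delta:\bigoplus_i\Phi(V_i)\to\bigoplus_I\Phi(\iota_I^*V),\qquad(\bar\delta z)_I=\sum_{i\in I}z_i-t_Iz_1 .$$

The factors outside $I$ act trivially on the closure of $\sum_{i\in I}V_i$. This closure is therefore a subrepresentation of both $\iota_I^*V$ and $\iota_{123}^*V$. Hence all the norms $a_I=\|\sum_{i\in I}z_i\|$ can be computed in the single Hilbert space $\Phi(\iota_{123}^*V)$. Expanding inner products gives
$$a_1^2+a_2^2+a_3^2+a_{123}^2=a_{12}^2+a_{13}^2+a_{23}^2 .$$

Put $\eta=\|\bar\delta z\|$. Each $t_I$ acts isometrically, so $|a_I-a_1|\le\eta$ for all $I$. If $a_1\ge\eta$, the identity gives $4(a_1-\eta)^2\le3(a_1+\eta)^2$. So in all cases $a_1\le14\eta$, and $\|z_i\|\le15\eta$ for each $i$.

Thus $\bar\delta$ is bounded below, which proves (1). In case (2), $\mathcal R(V)$ is the preimage of the closed subspace $\operatorname{im}\bar\delta$. ∎

For a homomorphism $\pi:C\to G$, define
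$$\Gamma(\pi)=\langle G\times C^3,\ t_I,\ s\mid t_I\iota_1(c)t_I^{-1}=\iota_I(c),\quad s\,\iota_1(c)s^{-1}=\pi(c)\iota_1(c)\ \ (c\in C)\rangle .$$
All the edge maps are injective, even when $\pi$ is not.

**Proposition 7.** *Let $C$ and $G$ be tame and let $m\in\{2,3\}$. Then $\Gamma(\pi)$ satisfies $(\mathrm{Red}_{m+1})$ if and only if $\pi$ is $m$-closed. Also, $\Gamma(\pi)$ satisfies $(\mathrm{Red}_{j+1})$ whenever $C$ satisfies $(\mathrm{Van}_j)$.*

*Proof.* The last assertion is immediate from Lemma 4.

Let $V$ be a representation of $\Gamma(\pi)$ and put $U=V^{C^3}$. By Lemma 3,
$$H^m(G\times C^3,V)\cong H^m(G,U)\oplus H^m(C^3,V^G).$$
In these coordinates the Mayer–Vietoris map is
$$\delta^m(y,z)=(\delta'z,\ \pi^*y+\theta z).$$
Here $\delta'$ collects the components of the $t_I$, and is bounded below by Lemma 6(1). The operator $\theta$ is bounded. The class $\pi^*y$ lies in $H^m(C,U)$, which is an orthogonal summand of the target of the $s$-component.

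If $\delta^m$ has closed range, then so does $\pi^*$ on $H^m(G,U)$, because the elements of $\operatorname{im}\delta^m$ with first coordinate zero form $0\oplus\operatorname{im}\pi^*$. Conversely, if $\delta^m(y_l,z_l)$ converges, then $z_l$ converges, and hence so does $\pi^*y_l$. So if $\pi^*$ has closed range, $\delta^m$ does too.

Every representation of $G$ is a summand of some such $U$: inflate it to $G\times C^3$ and induce to $\Gamma(\pi)$. Lemma 4 completes the proof. ∎

**Proposition 8 (raising the degree).** *Let $\pi:C\to G$ be a surjection of Kazhdan groups with finite 2-dimensional classifying complexes. Then $A(C)$ and $A(G)$ satisfy $(\mathrm{Red}_j)$ for all $j\ge3$, and $(\mathrm{Van}_j)$ for all odd $j\ge5$. Moreover, $A(\pi):A(C)\to A(G)$ is 3-closed if and only if $\pi$ is 2-closed.*

*Proof.* The map $\delta^2$ is bounded below, and $\delta^j$ has zero target for $j\ge3$. So Lemma 4 gives the reducedness. By Lemma 3, $C^3$ and $G^3$ have cohomology only in even degrees. So the Mayer–Vietoris sequence gives the vanishing.

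That sequence also gives a natural bounded surjection of Hilbert spaces
$$\bigoplus_IH^2(C,\iota_I^*V)\to H^3(A(C),V)$$
with kernel $\operatorname{im}\delta^2$, and likewise for $G$. For a representation $V$ of $A(G)$, the preimage of $\operatorname{im}A(\pi)^*$ is therefore the space $\mathcal R(V)$ defined in Lemma 6. If $\pi$ is 2-closed, that lemma shows that $A(\pi)$ is 3-closed.

Conversely, suppose $A(\pi)$ is 3-closed, and let $U$ be a representation of $G$. The quotient $A(G)/\langle\langle t_1\rangle\rangle$ is the HNN extension on the other six letters, so it contains $\iota_1(G)$. Induce $U$ to this quotient, obtaining $V$.

Since $t_1$ acts trivially, the component of $\delta^2$ indexed by $I=\{1\}$ is zero. So the closed space $\mathcal R(V)$ meets that coordinate exactly in $\pi^*H^2(G,\iota_1^*V)$. As $U$ is a summand of $\iota_1^*V$, the space $\pi^*H^2(G,U)$ is closed. ∎

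## 5. Proof of Theorem C

Call a matrix over a group ring *gapped* if it has closed range in every representation.

**Step 1: a 2-dimensional group.** Take $1\to N\to H\to Q\to1$ from (R). Lift $x$ to $\mathbb ZH$. Append the rows of $(1-\nu)I$, for $\nu$ in a finite generating set of $N$, and delete any zero rows. Call the result $x'\in M_{p\times h}(\mathbb ZH)$.

A representation of $H$ splits as $U^N\oplus(U^N)^\perp$. On the first summand $x'$ acts as $x$, up to zero rows. On the second it is bounded below, since $N$ is Kazhdan. So $x'$ is gapped if and only if $x$ is.

**Step 2: a homomorphism.** Let $\langle g_1,\dots,g_d\mid r_1,\dots,r_l\rangle$ be an aspherical presentation of $H$. Take $X_H$ to be the complex of the presentation
$$\langle g_1,\dots,g_d,y_1,\dots,y_h\mid r_1,\dots,r_l,y_1,\dots,y_h\rangle .$$
Write each entry $x'_{ij}$ as a sum of terms $\pm u$, with $u$ a word in the $g$'s. Let $w_i$ be the product of the corresponding elements $uy_j^{\pm1}u^{-1}$ over all terms in row $i$. Its Fox derivatives with respect to the $y_j$ map to the entries $x'_{ij}$, so $w_i$ is nontrivial in the free group. The $r_i$ are nontrivial by asphericity.

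Let $X'$ have the same 1-skeleton as $X_H$, and 2-cells $r_1,\dots,r_l,w_1,\dots,w_p$. The evident map $X'\to X_H$ induces the identity on 1-cochains. On 2-cochains it induces
$$U^l\oplus U^h\to U^l\oplus U^p,\qquad(a,b)\mapsto(a,x'b).$$
The image $U^l\oplus x'U^h$ therefore contains all coboundaries of $X'$. So $H^2(H,U)\to H^2(X',U)$ has closed image if and only if $x'$ has closed range on $U^h$.

We make $X'$ aspherical in the manner of Kan and Thurston [KT]. The presentation complex $Y$ of Higman's group is a finite, acyclic, aspherical 2-complex with nontrivial torsion-free fundamental group [DV]. Replace each 2-cell of $X'$ by a cylinder joining its attaching loop to an essential loop in a new copy of $Y$. The result $X''$ is a graph of aspherical spaces with $\pi_1$-injective edge maps, so it is aspherical.

Collapsing the copies of $Y$ gives a map $X''\to X'$. It induces an isomorphism on homology with $\mathbb ZH$ coefficients, because $Y$ is acyclic. So it induces a homotopy equivalence of the finite free $\mathbb ZH$-chain complexes. Put $H'=\pi_1X''$. We obtain a surjection
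$$\psi_0:H'\to H$$
of groups with finite 2-dimensional classifying complexes, which is 2-closed if and only if $x$ is gapped.

**Step 3: degree three.** Lemma 5 turns $\psi_0$ into a surjection $\psi_1:C\to G$ of Kazhdan groups with finite 2-dimensional classifying complexes. By Lemma 5 and Proposition 7, $\Gamma(\psi_1)$ satisfies $(\mathrm{Red}_3)$ if and only if $x$ is gapped. It always satisfies $(\mathrm{Red}_j)$ for $j\ge4$.

**Step 4: degree four.** Apply Lemma 5 to $A(\psi_1)$, obtaining
$$\psi_2:\widehat{A(C)}\to\widehat{A(G)}.$$
Both groups are Kazhdan, so they satisfy $(\mathrm{Red}_j)$ for $j\leq2$. By Proposition 8 and Lemma 5, they also satisfy $(\mathrm{Red}_j)$ for $j\geq3$ and $(\mathrm{Van}_j)$ for odd $j\ge5$. In particular they are tame. The same two results show that $\psi_2$ is 3-closed if and only if $x$ is gapped.

By Proposition 7, $\Gamma(\psi_2)$ satisfies $(\mathrm{Red}_4)$ if and only if $x$ is gapped. It always satisfies $(\mathrm{Red}_j)$ for even $j\ge6$.

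**Step 5: all degrees.** Let $K_1$ be the envelope of $\mathbb Z^2$ from Lemma 5. It is a 2-dimensional tame group with $H^2(K_1,\mathbb R)\ne0$. By Lemma 3, $\Gamma\times K_1$ satisfies $(\mathrm{Red}_j)$ if and only if $\Gamma$ satisfies both $(\mathrm{Red}_j)$ and $(\mathrm{Red}_{j-2})$. For the "only if" direction, use representations on which $K_1$ acts trivially. So we may take
$$\Gamma_x=\Gamma(\psi_1)\times K_1^{\,i}\quad(n=3+2i),\qquad\Gamma_x=\Gamma(\psi_2)\times K_1^{\,i}\quad(n=4+2i).$$

**Effectiveness.** The data of (R) do not depend on $x$, and $H$ has solvable word problem. The groups to which Lemma 5 is applied have explicit generating sets whose sizes are bounded independently of $x$. So the embeddings $F_r\to K$ can be fixed in advance.

All remaining steps form products, and attach mapping cylinders along maps that realize explicitly given homomorphisms between fundamental groups of finite aspherical complexes. A simplicial map realizing such a homomorphism exists after subdivision. It can be found by exhaustive search, since equality of words in a finitely presented group is semidecidable. So a finite simplicial classifying complex for $\Gamma_x$ is computable from $x$. ∎

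## 6. Proof of Theorem B

It remains to encode cofiniteness in a matrix. The use of lamplighter projections to encode undecidable problems in group rings goes back to Grabowski [Gr]. See [MSZ] for related undecidability results on positivity.

**Proposition 9.** *There are a finitely presented group $Q$ and a computable sequence $x_e\in M_5(\mathbb ZQ)$ such that $x_e$ is gapped if and only if $W_e$ is cofinite.*

*Proof.* Let $J=\{(e,k):e\ge0,\ k\ge1,\ k\in W_e\}$. Let $\mathcal W$ be the Coxeter group on generators $a_v$, $v\in\mathbb Z^2$, in which for $v\ne v'$ the product $a_va_{v'}$ has order $2$ if $v-v'\in\pm J$, and order $4$ otherwise. The group $\mathbb Z^2$ acts on $\mathcal W$ by translation. Put
$$Q_0=(\mathcal W\rtimes\mathbb Z^2)\times(\mathbb Z/2\wr\mathbb Z).$$
This group is finitely generated. It is recursively presented: impose $(a_va_{v'})^4=1$ for all pairs, and enumerate the relations $(a_va_{v'})^2=1$. By Higman's embedding theorem, $Q_0$ lies in a finitely presented group $Q$.

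Let $b_i$, $i\in\mathbb Z$, be the lamps of $\mathbb Z/2\wr\mathbb Z$. Put $f_i=(1+b_i)/2$ and $g_i=1-f_i$. Let $t$ be the product of the lamplighter shift and the translation by $(0,1)$. Write $a_k=a_{(0,k)}$. Conjugation by $t$ raises the indices of $f_i$, $g_i$ and $a_k$ by one.

The element $T=2-g_0t$ is invertible in every representation, since $\|g_0t\|\le1$. Expanding its inverse gives
$$w:=f_0tT^{-1}f_0=\sum_{k\ge1}2^{-k}p_kt^k,\qquad p_k=f_0g_1\cdots g_{k-1}f_k .$$
The $p_k$ are nonzero, mutually orthogonal projections. So are the projections $t^{-k}p_kt^k=f_{-k}g_{-k+1}\cdots g_{-1}f_0$. All of them commute with $\mathcal W$. Therefore
$$h:=wa_0w^*=\sum_{k\ge1}4^{-k}p_ka_k .$$

Put $c=a_{(-e,0)}$ and $y=ch-hc$. Since $(ca_k)^4=1$, the element $q_k=(1-(ca_k)^2)/2$ is a projection, and $(ca_k-a_kc)^*(ca_k-a_kc)=4q_k$. Hence
$$y^*y=4\sum_{k\ge1}16^{-k}p_kq_k .$$
The $p_kq_k$ are mutually orthogonal projections. Since $p_k$ and $q_k$ come from different direct factors of $Q_0$, we have $p_kq_k=0$ in $\mathbb QQ$ exactly when $k\in W_e$.

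If $W_e$ is cofinite, then $y^*y$ has finite spectrum in every representation, so $y$ has closed range. Otherwise, in the regular representation of $Q$, the operator $y^*y$ has nonzero eigenvalues tending to $0$, so the range of $y$ is not closed.

Finally we remove the inverses. Put
$$M=\begin{pmatrix}T&-f_0a_0\\0&T^*\end{pmatrix},\qquad\alpha=\begin{pmatrix}f_0t&0\end{pmatrix},\qquad\beta=\begin{pmatrix}0\\t^{-1}f_0\end{pmatrix}.$$
Then $M$ is invertible in every representation, and $h=\alpha M^{-1}\beta$. Define
$$x_e=2\begin{pmatrix}M&0&\beta\\0&M&\beta c\\c\alpha&-\alpha&0\end{pmatrix}\in M_5(\mathbb ZQ).$$
In every representation, invertible row and column operations turn $x_e$ into $2\operatorname{diag}(M,M,-y)$. So $x_e$ has closed range exactly when $y$ does. Only $c$ depends on $e$, and it is a computable word. ∎

Applying Theorem C to the matrices $x_e$ gives the complexes $X_e$. The set $\{e:W_e\text{ is cofinite}\}$ is $\Sigma^0_3$-complete [So, Chapter IV]. So $(\mathrm{Red}_n)$ is $\Sigma_3^0$-hard.

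For the upper bound, taking direct sums shows that $(\mathrm{Red}_n)$ holds if and only if there is one $\epsilon>0$ with $L^2-\epsilon L\ge0$ in all representations. By (P), this is equivalent to
$$\exists\,\epsilon\in\mathbb Q_{>0}\ \ \forall\,\eta\in\mathbb Q_{>0}:\quad L^2-\epsilon L+\eta\in\mathrm{SOS}.$$
Membership in $\mathrm{SOS}$ is semidecidable from a finite classifying complex, so this condition is $\Sigma^0_3$. This proves Theorem B. ∎

Thus for $n\ge3$ this infinite family of identities has the lowest possible quantifier complexity among criteria for reducedness.
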